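\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{setspace}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{When Reputation Is Bad: Conditions and Equilibrium Payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} A patient agent faces a sequence of clients, each of whom decides whether to hire him. The agent may be one of finitely many \textit{bad types}. Ely and V\"alim\"aki (2003) and Ely, Fudenberg and Levine (2008) give sufficient conditions for such a market to collapse. We characterize collapse, and compute the limit set of equilibrium payoffs, using two static indices. The first, $\kappa$, is an incentive-constrained R\'enyi divergence, minimized over its order. The second, $v^*$, is a Fudenberg--Levine score in which rewards are capped by log likelihood ratios. If $\kappa<0$, all equilibrium payoffs vanish at every prior. If $\kappa>0$ and signals satisfy a generic condition, the payoff set converges to $[0,\max\{0,v^*\}]$ as the agent becomes patient and the bad types become rare. The case $\kappa=0$ behaves like $\kappa>0$ once bad types face an arbitrarily small risk of exposure.

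\begin{spacing}{1.25}

\section{Introduction}\label{sec1}
The reputation literature makes two opposite predictions about a patient player who faces short-run opponents. In Fudenberg and Levine (1989, 1992), a small chance that he is a commitment type works in his favor. In Ely and V\"alim\"aki (2003), it ruins him: a good mechanic is so anxious not to resemble a bad one that he distorts his repairs, and motorists stay away. Ely, Fudenberg and Levine (2008) ask in which games reputation is bad in this sense. They show that it is bad when every action that attracts clients risks an incriminating signal and is vulnerable to a particular kind of temptation.

However, their conditions are only sufficient. To our knowledge, no converse is available, and it is not known how much a patient agent can earn when the conditions fail. This matters for markets in repairs, medical care and advice, where one would like to know which changes in fees or monitoring would keep the market open.

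This paper addresses both questions in games where each client chooses whether to hire the agent and nothing is learned when she does not. The agent's actions, the signals and the bad types form arbitrary finite sets. We use the following mechanic game as a running example:
\begin{center}
\begin{tabular}{|l|ccc|cc|}
\hline
action & $\Pr(y_T)$ & $\Pr(y_R)$ & $\Pr(y_C)$ & mechanic's payoff & client's payoff\\
\hline
honest & $1/2$ & $1/2$ & $0$ & $1$ & $1$\\
tune-up & $1$ & $0$ & $0$ & $1$ & $-1$\\
replace & $0$ & $1$ & $0$ & $1$ & $-1$\\
certify & $0$ & $0$ & $1$ & $1-c$ & $1$\\
\hline
\end{tabular}
\end{center}
Half of all cars need a tune-up and half need a new engine. The mechanic can make the right repair, make one repair regardless of need, or have the job independently certified at cost $c>0$. The public record shows a tune-up ($y_T$), a replacement ($y_R$) or a certificate ($y_C$). Both parties get $0$ if he is not hired. A bad mechanic plays \textit{replace} with probability $7/8$ and \textit{certify} with probability $1/8$.

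Without the bad type, the mechanic can earn $1$. With a bad type of vanishing probability, we show that a patient mechanic's best equilibrium payoff converges to
\begin{equation}\label{mech}
\max\Big\{0,\ 1-c\,\frac{\log(7/6)}{\log(28/3)}\Big\}.
\end{equation}
So reputation can be \textit{partly} bad, and the loss can be any share of his payoff. This is so even though a single tune-up proves that he is not the bad type.

Our results identify two obstacles to trade. The first is measured by an index $\kappa$. The agent's continuation value is zero once clients are sufficiently suspicious. For him to earn a positive payoff, it must climb from zero to a positive level as the odds in his favor improve. Loosely speaking, its elasticity with respect to those odds must then take every value between infinity and zero. For each elasticity, a static program tells us whether the agent can be given incentives to serve clients well. Theorem \ref{T1} shows that failure at one elasticity ($\kappa<0$) destroys the market. The argument of Ely, Fudenberg and Levine (2008) detects failure at very large elasticities. We give a game that fails only at intermediate ones.

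The second obstacle is the cost of producing evidence. The agent must keep generating signals that distinguish him from the bad types, and the actions that do so may be expensive. An index $v^*$ measures what is left after this cost, and Theorem \ref{T1} shows that it bounds his payoff.

Theorem \ref{T2} shows that there is no further obstacle under a generic condition on signals. If $\kappa>0$, every payoff in $(0,v^*)$ is attained in equilibrium when the agent is patient and the bad types are rare. Hence, when $\kappa\neq0$, reputation is bad if and only if $\kappa<0$ or $v^*\le0$. Higher fees can remove the second obstacle but never the first. Section \ref{sec5} treats $\kappa=0$ under small audit probabilities, shows that the first obstacle survives rare Stackelberg types, and lists what we leave open.

\paragraph{Related Literature:} The closest papers are Ely and V\"alim\"aki (2003) and Ely, Fudenberg and Levine (2008). Our games are principal-agent entry games in the terminology of the latter. That paper is more general than ours in two respects: it allows several ways to participate, and it allows Stackelberg types to be much more likely than bad types. Within our class of games, we provide a converse and a payoff formula. Related distortions appear in Morris (2001) and in Deb, Mitchell and Pai (2022). Sperisen (2018) studies how limited memory affects bad reputation.

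The index $v^*$ extends the score of Fudenberg and Levine (1994), and our construction uses self-generation (Abreu, Pearce and Stacchetti 1990). Our upper bounds examine incentives where continuation values are nearly maximal, as in Fudenberg and Levine (1994) and, for reputation failure with erasable records, Pei (2023). We apply this device after tilting values by the clients' beliefs. We handle several bad types at once with an exponential potential, following Blackwell (1956) and Freund and Schapire (1999).

Gossner (2011) uses relative entropy to bound reputation payoffs. Relative entropy is not enough for our question, which needs R\'enyi divergences of every order above one. This resembles the comparison of experiments in large samples by Mu, Pomatto, Strack and Tamuz (2021).

\section{Baseline Model}\label{sec2}
A long-lived agent (he) meets a new client (she) in each period $t=0,1,\dots$. He maximizes his average payoff under discount factor $\delta\in(0,1)$. We write $\lambda\equiv(1-\delta)/\delta$.

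In each period, the client decides whether to hire, and the agent simultaneously chooses an action $a$ from a finite set $A$. If he is not hired, both get $0$ and the public outcome is $\varnothing$. If he is hired, he gets $u(a)$, the client gets $g(a)$, and a public signal is drawn from a finite set $Y$ according to $\rho_a\in\Delta(Y)$. We extend $g$ and $\rho$ linearly to mixed actions $\alpha$, and write $Y_\alpha\equiv\supp\rho_\alpha$. Clients observe only the history of public outcomes.

The agent just described is the \textit{normal type}, labeled $0$. There is also a finite nonempty set $\Theta$ of \textit{bad types}. Whenever type $\theta\in\Theta$ is hired, the signal is drawn from $\rho_\theta\in\Delta(Y)$ and the client's payoff is $g_\theta<0$. The prior $\mu$ on $\{0\}\cup\Theta$ has full support.

Let $E(\delta,\mu)$ be the set of the normal type's Nash equilibrium payoffs. We say that \textit{reputation is bad} if $\lim_{\delta\to1}\sup E(\delta,\mu)=0$ for every $\mu$. We maintain the following assumption throughout.

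\begin{Assumption}\label{A1}
$g(a)\neq0$ for every $a\in A$, $\ \min_a g(a)<0<\overline g\equiv\max_a g(a)$, and $\overline u\equiv\max_a u(a)>0$.
\end{Assumption}

Under Assumption \ref{A1}, never hiring is an equilibrium, and all equilibrium payoffs lie in $[0,\overline u]$.

A vector $z\in\R^Y$ \textit{enforces $\alpha$ with value $\overline z$} if $u(a)+\rho_a\cdot z\le\overline z$ for every $a\in A$, with equality on $\supp\alpha$. Call $\alpha$ \textit{friendly} if $g(\alpha)>0$ and some vector enforces it. Let $\F$ be the set of friendly actions. Our second assumption is needed only to construct equilibria.

\begin{Assumption}\label{A2}
If $\alpha\in\F$ and $w\in\R^Y_+$ satisfy $\rho_\alpha\cdot w=\max_a\rho_a\cdot w>0$, then $\alpha$ is enforced by some $z$ that vanishes wherever $w$ does.
\end{Assumption}

\subsection{Comments on the Baseline Model}
An action is a plan for what to do if hired, so it can be a rule that maps a privately observed diagnosis into a treatment. A type committed to an action $\alpha$ with $g(\alpha)<0$ is the special case $(\rho_\theta,g_\theta)=(\rho_\alpha,g(\alpha))$. We do not assume that signals have full support or that they identify actions, and we do not use public randomization.

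Assumption \ref{A2} says that if large rewards on certain signals make $\alpha$ optimal, then ties can be broken using those same signals. Appendix \ref{appA} shows that it holds for generic $(\rho_a)_{a\in A}$. It also holds in \textit{games with observed decisions}, in which every signal that some action can generate is generated for sure by some action. The mechanic game is one of these.

\section{Analysis and Results}\label{sec3}
For $y\in Y_\alpha$, let
\[
\ell_\theta(\alpha,y)\equiv\log\frac{\rho_\alpha(y)}{\rho_\theta(y)}\in(-\infty,+\infty]
\]
be the evidence that $y$ provides for the normal type against type $\theta$. For $k\in\R^\Theta_+$, write $|k|\equiv\sum_\theta k_\theta$ and $k\cdot\ell\equiv\sum_\theta k_\theta\ell_\theta$, with $0\cdot\infty=0$.

Our first program asks how much can be promised today if tomorrow's value is at most the product of the likelihood ratios, raised to the powers $k$:
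\begin{equation}\label{Lambda}
\Lambda(k)\equiv\sup_{\alpha\in\F,\ w\in\R^Y_+}\rho_\alpha\cdot w
\quad\text{s.t.}\quad
\rho_\alpha\cdot w=\max_a\rho_a\cdot w,\qquad w(y)\le e^{k\cdot\ell(\alpha,y)}\ \ \forall y\in Y_\alpha.
\end{equation}
The second program accounts for stage-game payoffs. For $p\in\R^\Theta_+$, let
\begin{equation}\label{H}
H(p)\equiv\sup_{\alpha\in\F,\ w\in\R^Y}v
\quad\text{s.t.}\quad
w\text{ enforces }\alpha\text{ with value }v,\qquad w(y)\le p\cdot\ell(\alpha,y)\ \ \forall y\in Y_\alpha.
\end{equation}
For a given $\alpha$, both are linear programs. If $\F$ is empty, set $\Lambda=0$ and $H=-\infty$. Our two indices are
\begin{equation}\label{indices}
\kappa\equiv\inf_{k\in\R^\Theta_+\setminus\{0\}}\frac{\log\Lambda(k)}{|k|}
\qquad\text{and}\qquad
v^*\equiv\inf_{p\in\R^\Theta_+}H(p).
\end{equation}
With one bad type, a fixed $\alpha$ and no incentive constraint, $k^{-1}\log\Lambda(k)$ would be the R\'enyi divergence of order $1+k$ of $\rho_\alpha$ from $\rho_\theta$. It is the incentive constraint that can make $\kappa$ negative. The number $H(0)$ is the best score with hiring in Fudenberg and Levine (1994), so $\max\{0,H(0)\}$ is the best limit payoff without bad types. Note that $v^*\le H(0)\le\overline u$.

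\subsection{Main Results}
Our first theorem applies to every prior and every Nash equilibrium.

\begin{Theorem}\label{T1}
\begin{enumerate}
\item If $\Lambda(k)<1$, then there exists $C$ such that for every $\delta$ and $\mu$,
\[
\sup E(\delta,\mu)\le C\,\frac{1-\delta}{\delta}\prod_{\theta\in\Theta}\Big(\frac{\mu_0}{\mu_\theta}\Big)^{k_\theta}.
\]
In particular, reputation is bad if $\kappa<0$.
\item For every $\mu$, $\ \limsup_{\delta\to1}\sup E(\delta,\mu)\le\max\{0,v^*\}$.
\end{enumerate}
\end{Theorem}

The proof is in Section \ref{sub42}. For the first part, consider the smallest multiple of $\prod_\theta(\mu_0/\mu_\theta)^{k_\theta}$ that bounds the agent's continuation value at all posteriors. If $\Lambda(k)<1$, his incentive constraints shrink this multiple by a fixed factor, up to one period's payoff. So the multiple is of order $1-\delta$. The second part applies the same reasoning to bounds that are linear in the log odds. Our second theorem is the converse.

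\begin{Theorem}\label{T2}
Suppose Assumption \ref{A2} holds and $\kappa>0$. For every $v\in(0,v^*)$, there exist $\overline\delta<1$ and $\overline\mu>0$ such that $v\in E(\delta,\mu)$ whenever $\delta\ge\overline\delta$ and $\mu(\Theta)\le\overline\mu$.
\end{Theorem}

The proof is in Section \ref{sub43}. The equilibrium keeps track of a promised payoff, which never exceeds a cap that depends on the agent's reputation. When his reputation is excellent, the cap is almost flat and incentives come from solutions to (\ref{H}). As his reputation falls, the cap becomes more elastic and incentives come from solutions to (\ref{Lambda}). Once the elasticity is large, each signal either weakly raises the cap or ends his career. Therefore, he is never hired at a belief that would make clients unwilling to hire him.

Since $0\in E(\delta,\mu)$, the two theorems give the following characterization.

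\begin{Corollary}\label{C1}
Suppose Assumption \ref{A2} holds and $\kappa\neq0$. Reputation is bad if and only if $\kappa<0$ or $v^*\le0$. Moreover, let $\overline v\equiv0$ if $\kappa<0$ and $\overline v\equiv\max\{0,v^*\}$ if $\kappa>0$. With $d$ denoting Hausdorff distance,
\[
\lim_{\mu(\Theta)\to0}\ \limsup_{\delta\to1}\ d\big(E(\delta,\mu),[0,\overline v]\big)=0.
\]
\end{Corollary}

The two obstacles respond differently to the agent's pay. The next corollary is proved at the end of Section \ref{sub43}.

\begin{Corollary}\label{C2}
Suppose Assumption \ref{A2} holds and a third party pays the agent a fee $f\ge0$ per job. If $\kappa<0$, reputation is bad for every $f$. If $\kappa>0$, then $v^*$ is finite and reputation is bad if and only if $f\le-v^*$.
\end{Corollary}

\subsection{Benchmarks and Examples}\label{sub32}

\paragraph{Temptations:} The argument of Ely, Fudenberg and Levine (2008) shows up at large $k$. Suppose there are a type $\theta$, a set $\widehat Y\subset Y$ and constants $b,r>0$ such that every $\alpha\in\F$ has two properties. First, $\ell_\theta(\alpha,y)\le-b$ on $\widehat Y\cap Y_\alpha$. Second, there are $\beta\in\Delta(\supp\alpha)$ and a temptation $\beta'\in\Delta(A)$ with $\rho_{\beta'}(y)\ge(1+r)\rho_\beta(y)$ for all $y\notin\widehat Y$.

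Let $k$ put weight only on $\theta$. Any $(\alpha,w)$ feasible in (\ref{Lambda}) has $\rho_\alpha\cdot w=\rho_\beta\cdot w\ge\rho_{\beta'}\cdot w$. Splitting $\rho_\beta\cdot w$ between $\widehat Y$ and its complement gives $\rho_\alpha\cdot w\le e^{-b|k|}+\rho_\alpha\cdot w/(1+r)$. Hence $\Lambda(k)\le(1+1/r)e^{-b|k|}$, and $\kappa<0$.

\paragraph{Collapse at Intermediate Orders:} Consider the following game, where the bad type plays $a_3$:
\begin{center}
\begin{tabular}{|c|cccc|cc|}
\hline
 & $y_1$ & $y_2$ & $y_3$ & $y_4$ & $u$ & $g$\\
\hline
$a_1$ & $0.50$ & $0.10$ & $0.39$ & $0.01$ & $2$ & $1$\\
$a_2$ & $0.70$ & $0.08$ & $0.11$ & $0.11$ & $1$ & $-1$\\
$a_3$ & $0.12$ & $0.09$ & $0.78$ & $0.01$ & $1$ & $-1$\\
\hline
\end{tabular}
\end{center}
Signal $y_2$ is most likely under $a_1$. So it is not evidence of bad behavior and no deviation makes it more likely, which means that $a_1$ is not vulnerable to temptation.

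With $\alpha=a_1$, the vector $w=(0,(10/9)^k,0,0)$ is feasible in (\ref{Lambda}). So is $w=(1+k,1,1-k,1-5k)$ when $k\le1/5$, and it yields $1+0.06k$. Thus $k^{-1}\log\Lambda(k)$ stays positive and bounded away from zero both as $k\to\infty$ and as $k\to0$.

Nevertheless, reputation is bad. Every friendly $\alpha$ has $\alpha(a_1)>1/2$. So at $k=1$, any feasible $w$ has $w(y_2)\le10/9$ and $w(y_3)\le3/4$. Since $a_1$ is weakly preferred to $a_2$ and $w\ge0$,
\[
\rho_\alpha\cdot w=\rho_{a_1}\cdot w\le(3.5\rho_{a_1}-2.5\rho_{a_2})\cdot w\le0.15\,w(y_2)+1.09\,w(y_3)<0.99.
\]

\paragraph{Observed Decisions:} In a game with observed decisions, the incentive constraint in (\ref{Lambda}) forces $w$ to be constant on $Y_\alpha$. Therefore,
\begin{equation}\label{observed}
\kappa=\inf_{q\in\Delta(\Theta)}\ \sup_{\alpha\in\F}\ \min_{y\in Y_\alpha}\ q\cdot\ell(\alpha,y).
\end{equation}
In the mechanic game, every friendly $\alpha$ has $\rho_\alpha(y_R)<3/4$. If the normal type cannot certify, then $\kappa=\log(6/7)<0$, which is the collapse found by Ely and V\"alim\"aki (2003). If he can, then $\kappa=\log8>0$.

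To compute $H$, note that every friendly $\alpha$ uses \textit{honest} or \textit{certify}. In the first case, incentives require $w(y_T)=w(y_R)$, so the value is at most $1-p\log(7/6)$. Mixtures of \textit{honest} and \textit{replace} approach this bound. In the second case, the value is at most $1-c+p\log8$, which pure certification attains. So $H(p)$ is the larger of these two expressions, and minimizing over $p$ gives (\ref{mech}).

\section{Proofs}\label{sec4}

\subsection{Preliminaries}\label{sub41}
Fix a Nash equilibrium. Let $\HH$ be the set of public histories that have positive probability under the normal type. For $h\in\HH$, let $\mu(h)$ be the posterior, $s(h)$ the probability of hiring, and $\alpha_h$ the conditional distribution of the normal type's action.

Clients condition only on public histories. So the normal type's maximal continuation payoff is a function $V(h)\in[0,\overline u]$ of the public history, on or off the path, and
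\begin{equation}\label{bellman}
V(h)=(1-s(h))\,\delta V(h,\varnothing)+s(h)\max_a\big\{(1-\delta)u(a)+\delta\rho_a\cdot V(h,\cdot)\big\}.
\end{equation}
If $h\in\HH$ and $s(h)>0$, every action in $\supp\alpha_h$ attains the maximum. Hence $V(h,\cdot)/\lambda$ enforces $\alpha_h$. Define
\[
x_\theta(h)\equiv\log\frac{\overline g\,\mu_0(h)}{|g_\theta|\,\mu_\theta(h)}\in(-\infty,+\infty].
\]
Along the path, $x(h,\varnothing)=x(h)$, and $x(h,y)=x(h)+\ell(\alpha_h,y)$ for $y\in Y_{\alpha_h}$. Hiring requires $\mu_0(h)g(\alpha_h)+\sum_\theta\mu_\theta(h)g_\theta\ge0$. This has two consequences at every $h\in\HH$:
\begin{enumerate}
\item[(F1)] If $s(h)>0$, then $x(h)\ge0$ and $g(\alpha_h)\ge0$. If also $x_\theta(h)<\infty$ for some $\theta$, then $\alpha_h\in\F$.
\item[(F2)] If $x_\theta(h)<0$ for some $\theta$, then $V(h)=0$. This is because the agent is not hired, the belief does not move, and the same is true in every later period.
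\end{enumerate}

The next lemma lets us replace $\F$ by a finite set at a small loss of evidence.

\begin{Lemma}\label{L1}
For every $\eta>0$, there is a finite set $\F_\eta\subset\F$ such that for every $\alpha\in\F$, some $\alpha'\in\F_\eta$ has the same support as $\alpha$ and satisfies $\ell_\theta(\alpha',y)\ge\ell_\theta(\alpha,y)-\eta$ for all $\theta\in\Theta$ and $y\in Y_\alpha$.
\end{Lemma}

\begin{proof}
Fix the support $S$ of some $\gamma\in\F$. For each $\beta$ in the compact set $\{\beta\in\Delta(S):g(\beta)\ge0\}$, let $\beta'\equiv e^{-\eta/2}\beta+(1-e^{-\eta/2})\gamma$. Then $\beta'$ has support $S$, and it is friendly because enforceability depends only on the support. Since $\beta'(a)>e^{-\eta}\beta(a)$ for all $a\in S$, we have $\beta'\ge e^{-\eta}\alpha$ for all $\alpha\in\Delta(S)$ near $\beta$. Take a finite subcover, and then the union over $S$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{sub42}
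We start with a one-period estimate.

\begin{Lemma}\label{L2}
Suppose $\Lambda(k)<1$. There is $C_0$ with the following property for every $\delta$. Let $\psi\ge1$, $M\ge0$, $\alpha\in\F$ and $W\in\R^Y_+$ be such that $W/\lambda$ enforces $\alpha$. Suppose that for every $y\in Y_\alpha$ with $k\cdot\ell(\alpha,y)<\infty$ and $W(y)>0$,
\[
\psi e^{k\cdot\ell(\alpha,y)}\ge1\quad\text{and}\quad W(y)\le M\psi e^{k\cdot\ell(\alpha,y)}.
\]
Then $\max_a\{(1-\delta)u(a)+\delta\rho_a\cdot W\}\le(\Lambda(k)M+C_0\lambda)\psi$.
\end{Lemma}

\begin{proof}
We use the following result of Hoffman (1952). If a finite system of linear inequalities has a solution, then the distance from any point to the solution set is at most a constant times the largest violation at that point. The constant depends only on the coefficient matrix.

Apply this to the system that requires $w\ge0$, $w=0$ wherever $W=0$, and $\rho_b\cdot w\le\rho_a\cdot w$ for all $a\in\supp\alpha$ and $b\in A$. Zero is a solution, and $W$ violates each inequality by at most $\lambda(\overline u-\min_a u(a))$. Only finitely many such systems can arise. So there is a solution $w$ with $\max_y|w(y)-W(y)|\le C_1\lambda$, where $C_1>0$ depends only on the stage game.

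By the hypotheses, $w(y)\le(M+C_1\lambda)\psi e^{k\cdot\ell(\alpha,y)}$ on $Y_\alpha$. Dividing $w$ by $(M+C_1\lambda)\psi$ therefore makes it feasible in (\ref{Lambda}). For $a\in\supp\alpha$, we obtain
\[
(1-\delta)u(a)+\delta\rho_a\cdot W\le\lambda\overline u+C_1\lambda+\Lambda(k)(M+C_1\lambda)\psi.
\]
Since $\psi\ge1$ and $\Lambda(k)<1$, we can take $C_0\equiv\overline u+2C_1$.
\end{proof}

\paragraph{Part 1:} We may assume $k\neq0$, since $\Lambda(0)<1$ only if $\F$ is empty, in which case the agent is never hired. Let $\psi(h)\equiv e^{k\cdot x(h)}$. By (F2), $V(h)>0$ implies $\psi(h)\ge1$ on $\HH$. Therefore,
\[
M\equiv\sup\{V(h)/\psi(h):h\in\HH,\ \psi(h)<\infty\}\le\overline u.
\]
Take $h\in\HH$ with $\psi(h)<\infty$. If $s(h)<1$, then $V(h,\varnothing)\le M\psi(h)$. If $s(h)>0$, then (F1) and (F2) show that Lemma \ref{L2} applies with $\alpha=\alpha_h$, $W=V(h,\cdot)$ and $\psi=\psi(h)$. Substituting in (\ref{bellman}) and taking the supremum over $h$ gives
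\[
M\le\max\{\delta M,\ \Lambda(k)M+C_0\lambda\}.
\]
Hence $M\le C_0\lambda/(1-\Lambda(k))$. Evaluating $V\le M\psi$ at the initial history proves the claim.

\paragraph{Part 2:} Fix $p$ with $H(p)<\infty$, and fix $\eta>0$. Let $\HH_+$ be the set of $h\in\HH$ with $x(h)\ge0$ and $p\cdot x(h)<\infty$. If the initial history is not in $\HH_+$, the agent's payoff is $0$ by (F2). Otherwise, let
\[
D\equiv\sup_{h\in\HH_+}\{V(h)-\lambda\,p\cdot x(h)\}\le\overline u.
\]
There is $B\ge0$, independent of $\delta$ and of the equilibrium, with the following property. Whenever $h\in\HH_+$ and $s(h)>0$, some $\alpha'\in\F$ with $\supp\alpha'\subset\supp\alpha_h$ satisfies
\begin{equation}\label{alphaprime}
p\cdot\ell(\alpha',y)\ge\max\{p\cdot\ell(\alpha_h,y)-\eta|p|,\ -B\}\quad\text{for all }y\in Y_{\alpha'}.
\end{equation}
For $p\ne0$, this follows from (F1), Lemma \ref{L1} and the finiteness of $\F_\eta$. For $p=0$, take a pure action in $\supp\alpha_h$ with $g>0$, which exists by (F1) and Assumption \ref{A1}.

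Suppose $D>\lambda B$. At any $h\in\HH_+$ with $s(h)>0$, the vector
\[
w(y)\equiv\frac{V(h,y)-D}{\lambda}-p\cdot x(h)-\eta|p|
\]
enforces $\alpha'$. We check that $w(y)\le p\cdot\ell(\alpha',y)$ for every $y\in Y_{\alpha'}$. If $(h,y)\in\HH_+$, this follows from the definition of $D$ and (\ref{alphaprime}). If $p\cdot x(h,y)=\infty$, the right-hand side is infinite. In the remaining case, $V(h,y)=0$ by (F2), so $w(y)\le-D/\lambda<-B$.

Hence the value of $w$ is at most $H(p)$, and the maximum in (\ref{bellman}) is at most
\[
(1-\delta)(H(p)+\eta|p|)+\delta D+\lambda\,p\cdot x(h).
\]
Also, $\delta V(h,\varnothing)\le\delta D+\lambda\,p\cdot x(h)$ whenever $h\in\HH_+$ and $s(h)<1$. Taking the supremum over $\HH_+$ gives $D\le\delta D+(1-\delta)\max\{0,H(p)+\eta|p|\}$.

We conclude that in all cases $D\le\max\{\lambda B,H(p)+\eta|p|\}$. The agent's payoff is at most $D+\lambda\,p\cdot x(h^0)$, where $h^0$ is the initial history. Let $\delta\to1$, then let $\eta\to0$, and take the infimum over $p$. \qed

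\subsection{Proofs of Theorem \ref{T2} and Corollary \ref{C2}}\label{sub43}
For $\eps>0$, define
\[
\ell^\eps_\theta(\alpha,y)\equiv\frac{1-e^{-\eps\ell_\theta(\alpha,y)}}{\eps}.
\]
This is finite, and it increases to $\ell_\theta(\alpha,y)$ as $\eps\downarrow0$. We use the following \textit{covering argument} four times. Suppose that at each point $k$ of a compact set, some pair $(\alpha,w)$ satisfies finitely many strict inequalities, which involve $k\cdot\ell(\alpha,y)$ on their larger side and are otherwise continuous in $k$. These inequalities remain true with $\ell^\eps$ in place of $\ell$ for some $\eps>0$. They then hold on a neighborhood of $k$, for that $\eps$ and all smaller ones. So a finite list of pairs serves the whole compact set for all small $\eps$.

\begin{Lemma}\label{L3}
Suppose Assumption \ref{A2} holds and $\kappa>0$. There are a finite subset of $\F$ and constants $\eta,K,Z>0$ with the following property. For every small enough $\eps$ and every $k\in\R^\Theta_+\setminus\{0\}$, there exist $\alpha$ in that subset, $w\in\R^Y_+$ and $z\in\R^Y$ such that:
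\begin{enumerate}
\item[(a)] $\rho_\alpha\cdot w=\max_a\rho_a\cdot w=1$;
\item[(b)] $z$ enforces $\alpha$ with a value $\overline z\in[-Z,Z]$, and $|z(y)|\le Zw(y)$ for all $y$;
\item[(c)] $w(y)\le\exp(k\cdot\ell^\eps(\alpha,y)-\eta|k|)$ for all $y\in Y_\alpha$;
\item[(d)] if $|k|>K$, then $k\cdot\ell^\eps(\alpha,y)\ge0$ for all $y\in Y_\alpha$ with $w(y)>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $\eta>0$ with $4\eta<\kappa$. For each $k\ne0$, take a pair that is feasible in (\ref{Lambda}) with value at least $e^{4\eta|k|}$. Divide $w$ by this value, set it to zero off $Y_\alpha$, and apply Lemma \ref{L1}. This gives $\alpha_k\in\F_\eta$ and $w_k\ge0$ that satisfy (a) and
\begin{equation}\label{wk}
w_k(y)\le\exp(k\cdot\ell(\alpha_k,y)-3\eta|k|)\ \text{ on }Y_{\alpha_k},\qquad w_k=0\ \text{ elsewhere}.
\end{equation}
By (a), every $w_k(y)$ is at most $\overline w$, the reciprocal of the smallest positive $\rho_a(y)$.

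\smallskip\noindent\textbf{Step 1: Small $k$.} Fix $q\in\Delta(\Theta)$. For $t>0$, let $\alpha\equiv\alpha_{tq}$ and $\xi\equiv(w_{tq}-1)/t$. Then
\begin{equation}\label{xi}
\rho_\alpha\cdot\xi=\max_a\rho_a\cdot\xi=0.
\end{equation}
Since $\F_\eta$ is finite, the finite values of $q\cdot\ell(\alpha,y)$ are bounded. Also, $(e^{ts}-1)/t\to s$ as $t\to0$, uniformly for bounded $s$. So for $t$ small, (\ref{wk}) gives $\xi(y)<q\cdot\ell(\alpha,y)-\eta$ on $Y_\alpha$.

The covering argument yields a finite list of pairs $(\alpha,\xi)$ satisfying (\ref{xi}) such that for each $q\in\Delta(\Theta)$, one of them has $\xi\le q\cdot\ell^\eps-\eta$ on $Y_\alpha$. Choose $t_0>0$ with $t_0|\xi(y)|\le1/2$ for all $\xi$ in the list and all $y$. For $|k|\le t_0$, take the pair for $q=k/|k|$ and let $w\equiv1+|k|\xi$. Then (a) holds and $w\ge1/2$. Property (c) follows from $1+s\le e^s$.

\smallskip\noindent\textbf{Step 2: Large $k$.} Fix $q\in\Delta(\Theta)$. Along some sequence $t\to\infty$, $\alpha_{tq}$ is a constant $\alpha$ and $w_{tq}$ converges to some $w\le\overline w$ that satisfies (a). By (\ref{wk}), $w(y)>0$ implies $y\in Y_\alpha$ and $q\cdot\ell(\alpha,y)\ge3\eta$.

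The covering argument yields a finite list of such pairs $(\alpha,w)$ such that for each $q$, one of them has $q\cdot\ell^\eps>2\eta$ on $\supp w$. Choose $K\ge t_0$ with $e^{\eta K}\ge\overline w$. For $|k|>K$, the pair for $q=k/|k|$ satisfies (a), (c) and (d).

\smallskip\noindent\textbf{Step 3: Intermediate $k$.} For $t_0\le|k|\le K$, let $w\equiv(1-s)w_k+s$ with $s>0$ small. Then $w$ is strictly positive, satisfies (a), and has $w<\exp(k\cdot\ell(\alpha_k,\cdot)-\eta|k|)$ on $Y_{\alpha_k}$. The covering argument yields a finite list of strictly positive vectors, with their actions, that satisfy (a) and (c) on this range.

\smallskip\noindent\textbf{Step 4: Property (b).} In Steps 1 and 3, $w$ is bounded away from zero, so we can use any fixed $z$ that enforces $\alpha$. For each pair in Step 2, Assumption \ref{A2} provides a $z$ that vanishes wherever $w$ does. Only finitely many vectors $z$ are used, so (b) holds for $Z$ large.
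\end{proof}

We now prove Theorem \ref{T2}. Fix $0<v<\widehat v<v^*$, and take $\eta,K,Z$ from Lemma \ref{L3}.

\paragraph{Step 1:} We choose constants that do not depend on $\delta$ or $\mu$. Let $P\equiv(\overline u+2Z)/\eta$. For each $p$, we have $H(p)>\widehat v$. Subtracting a constant from a nearly optimal vector in (\ref{H}), we obtain $\alpha\in\F$ and $w$ that enforces it with value $\widehat v$, with $w<p\cdot\ell$ on $Y_\alpha$. The covering argument yields a finite list of such pairs such that whenever $|p|\le P$, one of them satisfies
\begin{equation}\label{low}
w(y)\le p\cdot\ell^\eps(\alpha,y)\quad\text{for all }y\in Y_\alpha.
\end{equation}
Let $\F^*$ be the finite set of actions that appear in this list or in Lemma \ref{L3}. Fix $\eps$ small enough for (\ref{low}) and Lemma \ref{L3}, and such that $e^{-\eps\ell_\theta(\alpha,y)}\le2$ for all $\theta\in\Theta$, $\alpha\in\F^*$ and $y\in Y_\alpha$. Define
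\[
\varphi(k)\equiv\widehat v\,e^{-|k|/\eps}\qquad\text{and}\qquad\underline v\equiv\tfrac12\,\widehat v\,e^{-2K/\eps}.
\]

\paragraph{Step 2:} We show that there is $\overline\delta\in[1/2,1)$ with the following property. For every $\delta\ge\overline\delta$, $k\in\R^\Theta_+$ and $U\in[\underline v,\widehat v]$, there exist $\alpha\in\F^*$ and $W\in\R^Y_+$, with $W=0$ off $Y_\alpha$, such that
\begin{align}
&(1-\delta)u(a)+\delta\rho_a\cdot W\le U\ \text{ for all }a,\text{ with equality on }\supp\alpha;\label{pk}\\
&W(y)\le U\exp(k\cdot\ell^\eps(\alpha,y))\ \text{ for all }y\in Y_\alpha;\label{cap}\\
&k\cdot\ell^\eps(\alpha,y)\ge0\ \text{ if }|k|>K,\ y\in Y_\alpha\text{ and }W(y)>0.\label{safe}
\end{align}
Resetting a nonnegative $W$ to zero off $Y_\alpha$ preserves all three conditions, so we can ignore that requirement. Let $p\equiv Uk/\lambda$.

If $|p|\le P$, take $(\alpha,w)$ from (\ref{low}) and let $W\equiv U+\lambda(w+U-\widehat v)$. Condition (\ref{pk}) holds since $w$ enforces $\alpha$ with value $\widehat v$. On $Y_\alpha$, we have $W\le U+\lambda\,p\cdot\ell^\eps=U(1+k\cdot\ell^\eps)$, which gives (\ref{cap}). For $\delta$ near $1$, we have $W\ge0$ and $|k|\le\lambda P/\underline v\le K$, so (\ref{safe}) is vacuous.

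If $|p|>P$, take $(\alpha,w,z)$ from Lemma \ref{L3} and let $W\equiv(U/\delta-\lambda\overline z)w+\lambda z$. Then
\[
(1-\delta)u(a)+\delta\rho_a\cdot W=\big(U-(1-\delta)\overline z\big)\rho_a\cdot w+(1-\delta)\big(u(a)+\rho_a\cdot z\big).
\]
Suppose $\delta$ is so close to $1$ that $2\lambda Z\le\underline v$. Then (a) and (b) give (\ref{pk}). Using (b) and $1/\delta=1+\lambda$, we also have
\[
0\le(U-2\lambda Z)w\le W\le\big(U+\lambda(\overline u+2Z)\big)w\le Ue^{\eta|k|}w.
\]
The last inequality uses $\lambda/U=|k|/|p|<|k|/P$ and the definition of $P$. Now (c) gives (\ref{cap}), and (d) gives (\ref{safe}).

\paragraph{Step 3:} We describe the strategies. The public state is a pair $(k,U)$. Initially, $U=v$ and every $k_\theta$ equals a constant $k^\circ>0$, chosen so that $|k|\le2K$ and $\varphi(k)\ge v$.
\begin{itemize}
\item If $U<\underline v$, the client does not hire and the normal type chooses an action with $g<0$. The next state is $(k,U/\delta)$. In particular, $U=0$ is absorbing.
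\item If $U\ge\underline v$, the client hires and the normal type plays the action $\alpha$ from Step 2. After $y\in Y_\alpha$, the next state is $(k',W(y))$, where $k'_\theta\equiv k_\theta e^{-\eps\ell_\theta(\alpha,y)}$.
\item After any other outcome, including a client's deviation, $U$ becomes $0$.
\end{itemize}
We claim that every state reached with $U>0$ satisfies
\begin{equation}\label{inv}
U\le\varphi(k)\quad\text{and}\quad|k|\le2K.
\end{equation}
This holds initially. It is preserved when $U<\underline v$, because $U/\delta\le2\underline v\le\varphi(k)$. When $U\ge\underline v$, the definition of $\ell^\eps$ gives the identity
\[
|k'|=|k|-\eps\,k\cdot\ell^\eps(\alpha,y).
\]
Hence $\varphi(k')=\varphi(k)\exp(k\cdot\ell^\eps(\alpha,y))\ge W(y)$ by (\ref{cap}). If $|k|\le K$, then $|k'|\le2K$ by the choice of $\eps$. If $|k|>K$ and $W(y)>0$, then $|k'|\le|k|$ by (\ref{safe}). This proves (\ref{inv}). In particular, $U\le\widehat v$, so the strategies are well defined.

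\paragraph{Step 4:} We verify incentives. The promise $U$ is bounded, and by (\ref{pk}) it solves the normal type's Bellman equation, with the prescribed actions attaining the maximum. So his strategy is optimal and his payoff is $v$.

When $U<\underline v$, hiring gives the client a negative payoff against every type. Any history $h$ with $U\ge\underline v$ is on the path. By Bayes' rule, the updating rule for $k$, and (\ref{inv}),
\[
\frac{\mu_\theta(h)}{\mu_0(h)}=\frac{\mu_\theta}{\mu_0}\Big(\frac{k_\theta}{k^\circ}\Big)^{1/\eps}\le\frac{\mu_\theta}{\mu_0}\Big(\frac{2K}{k^\circ}\Big)^{1/\eps}.
\]
Since $\min_{\alpha\in\F^*}g(\alpha)>0$, hiring is strictly optimal at all such histories once $\mu(\Theta)$ is below some $\overline\mu>0$ that does not depend on $\delta$. \qed

\paragraph{Proof of Corollary \ref{C2}:} The fee does not affect $\F$, $\kappa$ or Assumption \ref{A2}, and it raises $v^*$ by $f$. By Theorems \ref{T1} and \ref{T2}, it remains to show that $v^*>-\infty$ when $\kappa>0$. Take the finite list of pairs $(\alpha,\xi)$ from Step 1 of the proof of Lemma \ref{L3}, and for each fix $z\le0$ that enforces $\alpha$. Write $p=|p|q$ with $q\in\Delta(\Theta)$, and take the pair for $q$. By (\ref{xi}), $z+|p|\xi$ enforces $\alpha$ with the same value as $z$, and it is feasible in (\ref{H}). So $H$ is bounded below. \qed

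\section{Discussions \& Extensions}\label{sec5}

\subsection{Audits and the Case \texorpdfstring{$\kappa=0$}{kappa=0}}
The case $\kappa=0$ is not always a knife edge. It can arise when a friendly action reproduces a bad type's signals. For example, remove certification from the mechanic game, and let the bad type replace the engine with some probability in $(1/4,3/4)$ and do a tune-up otherwise. Then (\ref{observed}) gives $\kappa=0$.

An arbitrarily small amount of auditing settles this case. Suppose that each time a bad type is hired, he is exposed with probability $\zeta\in(0,1)$ by a new signal that the normal type never generates. Otherwise, the signal is drawn from $\rho_\theta$. Let $\tau\equiv-\log(1-\zeta)$. Every $\ell_\theta$ rises by $\tau$, so $\kappa$ becomes $\kappa+\tau$ and $H(p)$ becomes $H(p)+\tau|p|$. The set $\F$ and Assumption \ref{A2} are unaffected. Corollary \ref{C1} then yields the following result, which places no restriction on $\kappa$.

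\begin{Corollary}\label{C3}
Suppose Assumption \ref{A2} holds. With audits, the limit payoff set is $[0,\overline v(\zeta)]$, where
\[
\overline v(\zeta)=0\ \text{ if }\tau<-\kappa,\qquad
\overline v(\zeta)=\max\Big\{0,\ \inf_p\big(H(p)+\tau|p|\big)\Big\}\ \text{ if }\tau>-\kappa.
\]
As $\zeta\downarrow0$, $\overline v(\zeta)$ converges to $0$ if $\kappa<0$, and to $\max\{0,v^*\}$ if $\kappa\ge0$.
\end{Corollary}

When $\kappa<0$, the number $1-e^{\kappa}$ is therefore the audit probability below which no fee can keep the market open.

\subsection{Stackelberg Types}
Suppose that with probability $\nu$, the agent is one of countably many further commitment types. These types follow arbitrary, possibly history-dependent, strategies. With probability $1-\nu$, his type is drawn from $\mu$. The index $\kappa$ is still computed from the bad types alone.

\begin{Theorem}\label{T3}
Suppose $\kappa<0$. For every $\mu$, there exist $C,\gamma>0$ such that for every $\delta$, every $\nu$ and every collection of further types, the normal type's payoff in every Nash equilibrium is at most $C\big(\frac{1-\delta}{\delta}+\nu^\gamma\big)$.
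\end{Theorem}

The proof is in Appendix \ref{appB}. Thus a rare Stackelberg type has almost no value to the agent when $\kappa<0$, even in games that fail the temptation condition.

\subsection{Remaining Questions}
We do not determine the limit payoffs when $\kappa=0$, $v^*>0$ and there are no audits. We also do not compute them at a fixed prior when $\kappa$ and $v^*$ are both positive. Finally, we have no exact formula when Stackelberg types are comparable in probability to the bad types, or when clients have several ways to participate.

\appendix
\section{Discussion of Assumption \ref{A2}}\label{appA}

\paragraph{Generic Signals:} Consider the matrix $(\rho_a(y))$, with rows indexed by actions. Suppose that (i) all of its square submatrices are nonsingular, and (ii) for every $Y'\subsetneq Y$, any $|Y'|+1$ rows restricted to $Y'$ and augmented by a column of ones form a nonsingular matrix. Each of these determinants is a polynomial on $\Delta(Y)^A$, and it is nonzero at some matrix whose rows are unit vectors. So (i) and (ii) hold on an open set of full measure.

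Take $\alpha$ and $w$ as in Assumption \ref{A2}. Let $Y'\equiv\supp w$, and let $A'$ be the set of actions that maximize $\rho_a\cdot w$. Then $\supp\alpha\subset A'$. If $Y'=Y$, there is nothing to prove. Otherwise, $\rho_a\cdot w$ is constant on $A'$, so (ii) implies $|A'|\le|Y'|$. By (i), there is $z$ supported on $Y'$ with $u(a)+\rho_a\cdot z=0$ for all $a\in A'$. Then $z+Mw$ enforces $\alpha$ for $M$ large.

\paragraph{Observed Decisions:} In these games, the hypothesis of Assumption \ref{A2} implies that $w$ is a positive constant on $Y_\alpha$. Take any $z\ge0$ that enforces $\alpha$ and reset it to zero off $Y_\alpha$. It still enforces $\alpha$.

\paragraph{The Assumption Cannot Be Dropped:} Let there be two actions and one bad type, with
\[
\rho_{a_1}=(\tfrac12,\tfrac38,\tfrac18),\quad\rho_{a_2}=(\tfrac12,\tfrac18,\tfrac38),\quad\rho_\theta=(\tfrac18,\tfrac7{16},\tfrac7{16}),\quad u=(1,2),\quad g=(1,-1).
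\]
Write $\ell\equiv\ell_\theta(a_1,\cdot)$, so that $\rho_{a_1}\cdot\ell>0$. The vector $e^{k\ell}$ is feasible in (\ref{Lambda}), so $\kappa>0$ by Jensen's inequality. The vector $p\ell-(0,0,4)$ is feasible in (\ref{H}), so $v^*\ge1/2$.

Yet the agent is never hired in equilibrium. Hiring at $h\in\HH$ requires $a_1$ to be optimal, so $V(h,y_2)>V(h,y_3)\ge0$. Hence he is hired again with positive probability after $y_2$. Each such signal lowers $x_\theta$ by at least $\log(7/6)$, which eventually contradicts (F1).

\section{Proof of Theorem \ref{T3}}\label{appB}
Fix $k\ne0$ with $\Lambda(k)<1$, and let $q\equiv k/|k|$. Let $\nu(h)$ be the posterior probability of the further types. With $\underline g\equiv\min_\theta|g_\theta|$, define
\[
m(h)\equiv\prod_{\theta:\,q_\theta>0}\mu_\theta(h)^{q_\theta},\qquad r\equiv\frac{\underline g}{2\overline g},\qquad\psi(h)\equiv\Big(\frac{\mu_0(h)}{r\,m(h)}\Big)^{|k|}.
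\]
Let $b\ge2$ be such that $\prod_{\theta:\,q_\theta>0}\rho_\theta(y)^{q_\theta}\ge1/b$ whenever this product is positive. For $n\ge0$, let $\HH_n$ be the set of $h\in\HH$ with $m(h)>0$ and $\nu(h)/m(h)\le rb^{-n}$.

At $h\in\HH_0$, hiring requires $\mu_0(h)g(\alpha_h)\ge\underline g\,m(h)-\overline g\,\nu(h)\ge r\overline g\,m(h)$. So it requires $\alpha_h\in\F$ and $\psi(h)\ge1$. As in (F2), $V(h)=0$ if $h\in\HH_0$ and $\psi(h)<1$. Let $M_n$ be the supremum of $V/\psi$ over $\HH_n$, or $0$ if that set is empty. Then $M_n\le\overline u$.

Suppose $h\in\HH_{n+1}$, $s(h)>0$, $y\in Y_{\alpha_h}$ and $k\cdot\ell(\alpha_h,y)<\infty$. Bayes' rule gives $(h,y)\in\HH_n$ and $\psi(h,y)=\psi(h)e^{k\cdot\ell(\alpha_h,y)}$. So Lemma \ref{L2} and (\ref{bellman}) imply
\[
M_{n+1}\le\max\{\delta M_{n+1},\ \Lambda(k)M_n+C_0\lambda\}.
\]
Hence $M_{n+1}\le\Lambda(k)M_n+C_0\lambda$, and by induction $M_n\le\Lambda(k)^n\,\overline u+C_0\lambda/(1-\Lambda(k))$.

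The case $\nu=0$ is Theorem \ref{T1}. For small $\nu>0$, the initial history lies in $\HH_n$ for some $n$ such that $b^{-n}$ is at most a constant times $\nu$. Moreover, $\psi$ at the initial history does not depend on $\nu$. Choosing $\gamma>0$ with $\Lambda(k)\le b^{-\gamma}$ gives the bound for small $\nu$. For all other $\nu$, it holds for large $C$ because payoffs are at most $\overline u$. \qed

\end{spacing}

\end{document}
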